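# FREE $S^1$- AND $S^3$-ACTIONS ON VERY EXOTIC SPHERES FROM THREE CELLS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer and Quigley gave five infinite families of very exotic spheres with smooth free $S^1$- or $S^3$-actions, using computations of the *tmf*-cohomology of projective spaces. We obtain four of them by a short argument which involves at most three cells at a time and computes no spectral sequence. The fifth assertion, on $S^3$-actions in dimensions $35+96k$, is false as stated: we prove that no very exotic $35$-sphere admits a smooth free $S^3$-action. It becomes true for all $k$ when $S^3$ is replaced by $S^1$.

## 1. Introduction

A homotopy sphere is *very exotic* if it bounds no parallelizable manifold. For a homotopy $d$-sphere $\Sigma$ with $d\ge5$, this happens exactly when its Kervaire–Milnor invariant $\varphi(\Sigma)\in\operatorname{coker}J_d$ is nonzero [KM63].

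**Question 1.1.** Which very exotic spheres carry a smooth free action of $S^1$ or $S^3$?

Following Hsiang's work on free actions on homotopy spheres [Hsi66], low-dimensional examples were found by Bredon [Bre67] and Brumfiel [Bru69, Bru71]. Basu and Kasilingam [BK22] treated $S^3$-actions in dimension $15$. Infinite families at the primes $2$ and $3$ are due to Bauer and Quigley [BQ26]. Basu and Biswas [BB26] have since recovered the $3$-primary family, and found others, by computing the $EO$-cohomology of projective spaces. Hou, Kong, and Xu [HKX26] use related computations to construct exotic complex projective spaces.

Our first purpose is to give a short proof of the following.

**Theorem A.** Let $k\ge0$. In each case below there is a very exotic sphere which admits a smooth free $G$-action and has nonzero $p$-local Kervaire–Milnor invariant.

1. For $G=S^1$: in dimensions $15+96k$ and $35+96k$ with $p=2$, and in dimension $13+72k$ with $p=3$.
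2. For $G=S^3$ and $p=2$: in at least one of the dimensions $11+96k$ and $15+96k$, and in at least one of the dimensions $55+96k$ and $59+96k$.

This is [BQ26, Thm. A] with one change: that theorem asserts an $S^3$-action in dimension $35+96k$, where we obtain an $S^1$-action. We do not prove the stronger assertion, and it fails for $k=0$. Let $h:\pi^s_*\to tmf_*$ be the Hurewicz homomorphism for topological modular forms.

**Theorem B.**

1. If a homotopy $(35+96k)$-sphere $\Sigma$ admits a smooth free $S^3$-action, then $h\varphi(\Sigma)=0$ at the prime $2$.
2. No very exotic $35$-sphere admits a smooth free $S^3$-action.

Part (1) excludes, for every $k$, the spheres proposed for these dimensions in [BQ26, Cor. 5.2]. The discrepancy comes from [BQ26, Prop. 2.17(2)], which uses the class $\ell\nu$ for actions on $(4\ell-1)$-spheres. The correct class is $(\ell-1)\nu$, and this is $2$-locally zero when $\ell=9+24k$. For $k\ge1$, we do not decide whether some sphere with $2$-locally nonzero invariant in the kernel of $h$ admits a free $S^3$-action.

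The proof of Theorem A starts, as in [BQ26], from Brumfiel's reduction. Let $H:S^d\to P$ be the Hopf bundle over a projective space. One needs a stable map $f:P\to S^0$ for which $f\circ H$ is not in the image of $J$. We define $f$ on the top one or two cells of $P$, so that $f\circ H$ is a product or a threefold Toda bracket. Two kinds of bracket occur. Multiplying one by $\bar\kappa$ and the other by $\eta$ turns each into a known nonzero product in $tmf_*$.

There is then no need to study the cohomology of $P$. This removes the algebraic Atiyah–Hirzebruch spectral sequences, the Ext computations for $\mathbb HP^2$, $\mathbb HP^3$, and $\mathbb HP^4$, and the transfer splitting of [BQ26, Secs. 3–5]. Like that paper, we take as given the ring $tmf_*$ and the Hurewicz images determined in [BMQ23, BS23].

Several ingredients are borrowed. The classes placed on the bottom cell for the four families of [BQ26], and the division into two cases in Theorem A(2), are Bauer and Quigley's. An algebraic counterpart of our brackets appears in their Section 5.2.2. The $2$-primary circle actions come from Bredon's construction, as they do there. The shuffle is a standard device, used with the same auxiliary brackets in [CDvN24, Lem. 6.40] to establish products in $tmf_*$.

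Theorem A is proved in Sections 2–5. Section 6 proves Theorem B and is not needed for Theorem A.

## 2. Reductions to stable homotopy theory

We recall Brumfiel's reduction in Section 2.1 and record two facts about Hopf maps in Section 2.2.

Let $(G,P)$ be $(S^1,\mathbb CP^n)$ or $(S^3,\mathbb HP^n)$, with $\dim P\ge6$, and let $H:S^d\to P$ be the Hopf bundle. It is also the attaching map of the next cell. We write $\mathbb HP^n_m=\mathbb HP^n/\mathbb HP^{m-1}$, and likewise for $\mathbb CP^n_m$. A map out of such a quotient is also regarded as a map out of $P$.

The equivalence $Q_0S^0\simeq SF$ identifies stable maps $P\to S^0$ with based maps $P\to SF$. The stable maps form a finite group, so a $p$-local stable map may be regarded as an integral one of $p$-power order.

### 2.1. From stable maps to free actions

**Lemma 2.1** (cf. [Bru69, Bru71])**.** The homotopy $d$-spheres with smooth free $G$-action are the pullbacks $\Sigma$ of $H$ along smooth homotopy equivalences $g:M\to P$, with $M$ closed. If $\theta:P\to F/O$ is the normal invariant of $g$, then
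$$\varphi(\Sigma)=\pm\,\theta\circ H\quad\text{in }\operatorname{coker}J_d\subseteq\pi_d(F/O).$$

*Proof.* Such a pullback has a free action and is homotopy equivalent to $S^d$. Conversely, given a free action on $\Sigma$, the classifying map of $M=\Sigma/G$ compresses to a map $g:M\to P$. Both $M\to BG$ and $P\to BG$ are $d$-connected, and $\dim M=\dim P<d$. Hence $g$ is a homology equivalence of simply connected manifolds.

Since $H$ is a submersion, it pulls transverse preimages back to transverse preimages. Thus $\Sigma\to S^d$ has normal invariant $\theta\circ H$. Up to sign, the normal invariant of a homotopy sphere is its Kervaire–Milnor invariant. $\square$

**Proposition 2.2.** Let $f:P\to S^0$ be a stable map. Suppose that either

1. $\dim P\equiv0\pmod 4$, or
2. $f$ is the collapse onto the top cell followed by a class $x\in\pi^s_{\dim P}$ of Kervaire invariant zero.

Then some homotopy $d$-sphere with a smooth free $G$-action has Kervaire–Milnor invariant $[f\circ H]$.

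*Proof.* By Lemma 2.1, it suffices to realize $P\xrightarrow{f}SF\to F/O$ as the normal invariant of a homotopy equivalence. Signs can be corrected by reversing the orientation of the sphere.

In case (1), the stable vector bundle underlying this map is trivial. The corresponding degree one normal map $M\to P$ therefore preserves Pontryagin classes, so $M$ and $P$ have the same signature. The surgery obstruction vanishes [Bro72].

In case (2), represent $x$ by a framed homotopy sphere $\Sigma_x$ [KM63] and use $P\mathbin{\#}\Sigma_x\to P$. $\square$

### 2.2. Hopf maps

The space $\mathbb CP^{m+1}_m$ is the Thom space of $m$ copies of the Hopf line bundle over $\mathbb CP^1$, and similarly over $\mathbb H$. Hence, stably and up to sign,
$$\mathbb CP^{m+1}_m\simeq S^{2m}\cup_{m\eta}e^{2m+2},\qquad \mathbb HP^{m+1}_m\simeq S^{4m}\cup_{m\nu}e^{4m+4}.\tag{1}$$

**Lemma 2.3.** Work at $p=2$, and let $x\in\pi^s_{4m}$ with $m>0$. If $\nu x\in\operatorname{im}J$, then $\nu x=0$.

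*Proof.* The $K(1)$-local sphere is the fiber of $\psi^3-1$ on $KO^\wedge_2$, and $\operatorname{im}J_{4m+3}$ injects into its homotopy (see [Ada66, Qui71] and [Rav84, Sec. 8]). The torsion class $x$ vanishes in the torsion-free group $\pi_{4m}KO^\wedge_2$. Its $K(1)$-localization therefore comes from $\pi_{4m+1}KO^\wedge_2$, on which $\nu$ acts trivially. So $\nu x$ is $K(1)$-locally zero. $\square$

## 3. Topological modular forms

This section lists the known results about *tmf* that we use.

The unit of *tmf* factors through $MString$ ([AHR10]; see [DFHH14, Ch. 10]). For $d>3$ the oriented sphere $S^d$ has a unique string structure, which bounds. Consequently
$$h(\operatorname{im}J_d)=0\qquad(d>3).\tag{2}$$
In particular, $h\varphi(\Sigma)$ is well defined.

### 3.1. The prime 3

For each $k\ge0$ there is a class $x\in\pi^s_{10+72k}$ with $h(x)=\Delta^{3k}\beta$ [BS23, Thm. 6.5]. The product of $\Delta^{3k}\beta$ with $\alpha=h(\alpha_1)$ is nonzero [Bau08]. Thus
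$$h(\alpha_1x)\neq0.\tag{3}$$

### 3.2. The prime 2

We keep the names $\eta,\nu,\epsilon,\kappa,\bar\kappa$ for the images of these classes in $tmf_*$. Other generators are named as in [BR21, Ch. 9]; in particular $\nu_1\in tmf_{27}$. Define three families of classes by the following table.

| Class | Degree | $k=2j$ | $k=2j+1$ |
|---|---|---|---|
| $\epsilon^{(k)}$ | $8+96k$ | $\Delta^{8j}\epsilon$ | $\Delta^{8j}\epsilon_4$ |
| $\kappa^{(k)}$ | $14+96k$ | $\Delta^{8j}\kappa$ | $\Delta^{8j}\kappa_4$ |
| $q^{(k)}$ | $32+96k$ | $\Delta^{8j}\epsilon_1$ | $\Delta^{8j}\epsilon_5$ |

By [BMQ23, Thm. 1.2], every class annihilated by a power of $c_4$, in a degree not congruent to $3$ modulo $24$, lies in the image of $h$. This applies to the classes in the table and to their products with $\bar\kappa$.

We use two entries of the known multiplicative structure [BR21, Ch. 9]:
$$\epsilon^{(k)}\nu_1=\eta\,\kappa^{(k)}\bar\kappa\ne0,\qquad q^{(k)}\bar\kappa\,\epsilon\ne0.\tag{4}$$
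Multiplication by $\Delta^8$ is injective, so these are statements about degrees $35$ and $131$, and degrees $60$ and $156$, respectively.

Finally, $tmf_7=0$, and up to sign we have the Toda brackets
$$\nu_1\in\langle2\nu,\nu,\bar\kappa\rangle,\qquad \epsilon\in\langle\nu,2\nu,\eta\rangle\tag{5}$$
in $tmf_*$; see [Bau08, App. A] and [CDvN24, Prop. 5.12, Lem. 6.39].

## 4. Analysis at $p=3$

The $3$-primary part of Theorem A follows from one Steenrod operation.

**Theorem 4.1.** For every $k\geq 0$, some homotopy $(13+72k)$-sphere with nonzero $3$-local Kervaire–Milnor invariant admits a smooth free $S^1$-action.

*Proof.* Put $n=6+36k$ and take $x\in\pi^s_{2n-2}$ as in (3). At $3$ we have $\mathbb CP^n_{n-1}\simeq S^{2n-2}\vee S^{2n}$. Let $f$ be $x$ on the first summand and zero on the second.

For a generator $z\in H^2(\mathbb CP^{n+1};\mathbb F_3)$, we have
$$\mathcal P^1z^{n-1}=(n-1)z^{n+1}\ne0.$$
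So the component of $H$ on $S^{2n-2}$ is $\pm\alpha_1$, and $f\circ H=\pm\alpha_1x$. This is not in $\operatorname{im}J$, by (2) and (3). Since $n$ is even, Proposition 2.2(1) applies. $\square$

## 5. Analysis at $p=2$

We construct the circle actions in Section 5.1, evaluate two Toda brackets in Section 5.2, and deduce the $S^3$-actions in Section 5.3. All stable classes are now $2$-local.

### 5.1. Circle actions

**Theorem 5.1.** For every $k\geq 0$, in each of the dimensions $15+96k$ and $35+96k$, some homotopy sphere $\Sigma$ with $h\varphi(\Sigma)\neq0$ admits a smooth free $S^1$-action.

*Proof.* Let $n=7+48k$ or $n=17+48k$. Choose $x\in\pi^s_{2n}$ with $h(x)=\kappa^{(k)}$ or $h(x)=\kappa^{(k)}\bar\kappa$, respectively.

The Kervaire invariant of $x$ vanishes unless $2n+2$ is a power of $2$ [Bro69]. That happens only for $2n=14$, where we choose $x=\kappa$, whose Kervaire invariant is zero. Let $f$ be $x$ on the top cell of $\mathbb CP^n$. As $n$ is odd, (1) gives $f\circ H=\eta x$, and $h(\eta x)\ne0$ by (4). Apply Proposition 2.2(2). $\square$

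### 5.2. Two Toda brackets

**Lemma 5.2.** Let $x\in\pi^s_{4m}$, where either

1. $m=2+24k$ and $h(x)=\epsilon^{(k)}$, or
2. $m=13+24k$ and $h(x)=q^{(k)}\bar\kappa$.

If $x$ extends to a stable map $f:\mathbb HP^{m+1}_m\to S^0$, then $h(f\circ H)\ne0$ in $tmf_{4m+7}$.

*Proof.* By (1) and the definition of a Toda bracket,
$$f\circ H\in\pm\langle x,m\nu,(m+1)\nu\rangle.$$
Put $y=h(x)$, and let $(a,b,c)$ be $(2\nu,\nu,\bar\kappa)$ in case (1) and $(\nu,2\nu,\eta)$ in case (2). Then $m\nu$ and $(m+1)\nu$ are odd multiples of $a$ and $b$. So $ya=0$, and up to a unit $h(f\circ H)$ belongs to $\langle y,a,b\rangle$. Now shuffle:
$$\langle y,a,b\rangle\,c=\pm\,y\,\langle a,b,c\rangle.$$
Since $tmf_7=0$, the indeterminacy of $\langle a,b,c\rangle$ consists of multiples of $a$, which $y$ annihilates. By (5), the right side is therefore the single element $\pm\epsilon^{(k)}\nu_1$ in case (1), and $\pm q^{(k)}\bar\kappa\epsilon$ in case (2). Both are nonzero by (4). $\square$

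### 5.3. Geometric consequences

**Theorem 5.3.** Let $m=2+24k$ or $m=13+24k$. Some homotopy sphere of dimension $4m+3$ or $4m+7$ with nonzero $2$-local Kervaire–Milnor invariant admits a smooth free $S^3$-action.

*Proof.* By Section 3.2, there is a class $x$ with the Hurewicz image prescribed in Lemma 5.2.

If $m\nu x\ne0$, let $f$ be $x$ on the top cell of $\mathbb HP^m$. Then $f\circ H=\pm m\nu x$ by (1). This is not in $\operatorname{im}J$, by Lemma 2.3 applied to $mx$.

If $m\nu x=0$, then (1) shows that $x$ extends to a stable map $f:\mathbb HP^{m+1}_m\to S^0$. By Lemma 5.2 and (2), $f\circ H$ is not in $\operatorname{im}J$.

In both cases Proposition 2.2(1) gives the action. $\square$

Theorems 4.1, 5.1, and 5.3 together prove Theorem A.

## 6. Obstructions in dimensions $35+96k$

We establish a converse to Proposition 2.2 in Section 6.1 and prove the two parts of Theorem B in Sections 6.2 and 6.3. We continue to work at $2$.

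### 6.1. From free actions to stable maps

We use Sullivan's splitting [MM79, Ch. 5]. There are $2$-local maps $\iota:C\to SF$ and $BSO\to F/O$, where $C$ is the cokernel-of-$J$ space, such that the resulting product map $C\times BSO\to F/O$ is an equivalence. In particular,
$$\pi_iC\to\operatorname{coker}J_i\quad\text{is injective.}\tag{6}$$

**Lemma 6.1.** Suppose that a homotopy $(4n+3)$-sphere $\Sigma$, with $n\geq2$, admits a smooth free $S^3$-action. Then there is a map $c:\mathbb HP^n\to C$ whose associated stable map $f=\iota c$ satisfies $\varphi(\Sigma)=\pm[f\circ H]$ at $2$.

*Proof.* Take $c$ to be the $C$-component of the normal invariant in Lemma 2.1. The other component contributes nothing, because $\pi_{4n+3}BSO=0$. $\square$

### 6.2. An orientation obstruction

The next statement is closely related to [BQ26, Prop. 5.3, Rem. 5.4]. We give a direct proof.

**Proposition 6.2.** If $8\mid n$, then $h(f\circ H)=0$ for every $2$-local stable map $f:\mathbb HP^n\to S^0$.

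*Proof.* Let $T$ be the tangent bundle of $\mathbb HP^{n+1}$, and let $L$ be the real bundle underlying its Hopf line bundle. For a suitable generator $u$ of $H^4(\mathbb HP^{n+1};\mathbb Z)$, we have $p_1(T)=2nu$ and $p_1(L)=\pm2u$. Hence $W=\psi^3L-L$ has $p_1(W)=\pm16u$. For one choice of sign, $T\pm\frac n8W$ has $p_1=0$ and so admits a string structure.

The spherical fibration of $W$ is $2$-locally trivial by the Adams conjecture [Qui71]. The string orientation therefore gives $\mathbb HP^{n+1}$ a fundamental class in $2$-local *tmf*-homology. By the exact sequence of the pair $(\mathbb HP^{n+1},\mathbb HP^n)$, the class of $H$ in $\widetilde{tmf}_{4n+3}(\mathbb HP^n)$ is zero. Its image under $f_*$ is $h(f\circ H)$. $\square$

Taking $n=8+24k$ and applying Lemma 6.1 proves Theorem B(1).

### 6.3. Dimension 35

We need the following classical facts about the $2$-local stable stems and the Adams spectral sequence; see [MT67], [Rav86, App. A3], and [BR21, Ch. 11].

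- **(S1)** We have $\pi^s_4=\pi^s_{12}=0$ and $\pi^s_8=\operatorname{im}J\oplus\mathbb Z/2\{\epsilon\}$. Every element of $\pi^s_{16}$ outside $\operatorname{im}J$ is detected by $h_1h_4$. Multiplication by $\nu$ is injective on $\pi^s_{20}=\mathbb Z/8\{\bar\kappa\}$.
- **(S2)** The group $\operatorname{Ext}^s_A(\mathbb F_2,\mathbb F_2)$ vanishes in stems $16$ and $32$ for $s\le1$, in stem $20$ for $s\le3$, and in stems $24$ and $28$ for $s\le4$. Also $h_1h_4^2\ne0$.
- **(S3)** We have $\pi^s_{35}=\operatorname{im}J\oplus(\mathbb Z/2)^2$. The last two summands are generated by $\eta\kappa\bar\kappa$ and by a class detected by $h_2d_1$ in filtration $5$. The subgroup of Adams filtration at least $6$ is $\operatorname{im}J\oplus\mathbb Z/2\{\eta\kappa\bar\kappa\}$.

Integrally, $\operatorname{coker}J_{35}$ has no odd torsion [Rav86], so it is enough to work at $2$.

*Proof of Theorem B(2).* Let $c:\mathbb HP^8\to C$ and $f$ be as in Lemma 6.1. We first show that $c$ factors through $\mathbb HP^8_6$.

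Suppose that $c$ factors through $\mathbb HP^8_i$, and let $y_i\in\pi^s_{4i}$ be the restriction of $f$ to the bottom cell. If $y_i\in\operatorname{im}J$, then $c$ is null on that cell by (6), and so factors through $\mathbb HP^8_{i+1}$. We verify this condition for $i=1,\dots,5$.

*The cases $i=1,3,5$.* The first two groups are zero. For $i=5$, equation (1) gives $5\nu y_5=0$, so $y_5=0$ by (S1).

*The case $i=2$.* If $y_2\notin\operatorname{im}J$, then $h(y_2)=\epsilon$. Lemma 5.2 with $m=2$ then says that $f|_{\mathbb HP^3_2}$ does not extend over the $16$-cell, a contradiction.

*The case $i=4$.* Suppose that $y_4$ is detected by $h_1h_4$. Let $V=\widetilde H^*(\mathbb HP^8_4;\mathbb F_2)$, with basis $u^4,\dots,u^8$, and let $N$ be the submodule spanned by $u^5,\dots,u^8$.

By (S2), $\operatorname{Ext}_A^{s,s}(\mathbb F_2,V)=0$ for $s\le1$. So $f$ is detected by a class in $\operatorname{Ext}_A^{2,2}(\mathbb F_2,V)$ which restricts to $h_1h_4$. Hence $h_1h_4$ is in the kernel of the connecting map
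$$\delta:\operatorname{Ext}_A^{2,2}(\mathbb F_2,V/N)\to\operatorname{Ext}_A^{3,2}(\mathbb F_2,N).$$

The total Steenrod square of $u^4$ is $u^4+u^8$. Thus $u^4$ and $u^8$ span a submodule, which is the extension representing $h_4$. By naturality, $\delta(h_1h_4)$ is the image of $h_1h_4^2$ under
$$\operatorname{Ext}_A^{3,2}(\mathbb F_2,\mathbb F_2\{u^8\})\to\operatorname{Ext}_A^{3,2}(\mathbb F_2,N).$$
This map is injective, since (S2) in stems $20$, $24$, and $28$ gives $\operatorname{Ext}_A^{2,2}(\mathbb F_2,N/\mathbb F_2\{u^8\})=0$. So $\delta(h_1h_4)\ne0$, a contradiction.

We may now regard $f$ as a map on $\mathbb HP^8_6$. The component of $H$ on the top cell is $\pm8\nu=0$, so $H$ lifts stably to a map $H':S^{35}\to\mathbb HP^7_6$. This map is zero in mod $2$ cohomology and thus has Adams filtration at least $1$. By (S2), the restriction of $f$ to $\mathbb HP^7_6$ has filtration at least $5$. Therefore $f\circ H$ has filtration at least $6$.

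By (S3), $f\circ H$ is congruent to $0$ or $\eta\kappa\bar\kappa$ modulo $\operatorname{im}J$. In the second case $h(f\circ H)\ne0$ by (2) and (4), contrary to Proposition 6.2. Hence $\varphi(\Sigma)=0$, and $\Sigma$ bounds a parallelizable manifold. $\square$
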